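# A short proof of vanishing rate loss in decentralized network MIMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazco-Nogueras, Miretti, de Kerret, Gesbert and Gresset showed that two transmitters with different channel estimates can asymptotically attain the zero-forcing sum rate available when both hold the better estimate. We give a one-page proof for the same model and the same precoder. Isotropy makes the distance between the two estimates independent of the better estimate, and this reduces the theorem to one integral over $[0,1]$. The proof also gives an explicit two-sided bound that decays polynomially in the SNR. Separately, we show that the original extension to arbitrary quantizers needs an extra hypothesis, and we prove a corrected version.

## 1. Previous results and what is new

Jindal [5] analysed centralized zero-forcing (ZF) with random vector quantization (RVQ) feedback. De Kerret and Gesbert [4] showed that, with two users, distributed estimates give the same degrees of freedom as sharing the better estimate.

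Bazco-Nogueras et al. [1] strengthened this to a vanishing rate loss. In their Hybrid Active-Passive (HAP) precoder, each transmitter rounds its power coefficients down. Their main result, obtained by combining their Theorem 2 and Lemma 1, is that with a uniform quantizer the loss $\Delta$ satisfies $\limsup_{P\to\infty}\Delta\le0$. Later papers treat link-dependent accuracies [2], and more antennas and users under a different, Gaussian, estimation model [3].

The simplest proof I know for the RVQ model is that of [1]. It verifies three asymptotic properties of the quantizer over three appendices. It uses Taylor expansions, almost-sure convergence, a conditional Chebyshev estimate with an auxiliary border width, and a Stirling-type limit. It then interchanges a limit and a conditional expectation.

**The new proof** (Section 3) needs none of these steps. From [1] it keeps the precoder, the elementary rate comparison (reproved here in two-sided form), and the observation that disagreement occurs only near quantizer thresholds. The rest is replaced by an independence observation and a telescoping sum. The independence plays the role of the random offset in the standard shifted-grid argument [7]. The conclusion, Theorem A, is stronger than the original: it is explicit, two-sided, and valid at finite SNR.

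**A correction** (Section 4). Theorem 2 of [1] is worded for every quantizer with the three properties. In that generality it is false, as we show by a counterexample. We prove it under an extra condition, which is also necessary when the better transmitter has full feedback scaling. The proof of Theorem A does not use Section 4.

## 2. Model and theorem

The model is that of [1]. Logarithms are natural, $P>1$, and $\bar i=3-i$.

**Feedback.** The channels $h_1,h_2\sim\mathcal{CN}(0,I_2)$ are independent, with directions $u_i=h_i/\|h_i\|$. Fix $1\ge\alpha_1\ge\alpha_2>0$ and write $\alpha=\alpha_2$.

For transmitter $j$, user $i$ has a codebook of $N_j=P^{\alpha_j}$ uniform unit vectors in $\mathbb C^2$, with $N_j$ rounded either way. The codewords are independent of each other and of the channels. The estimate $\hat h_i^{(j)}$ is the codeword $c$ that maximizes $|u_i^*c|$. Transmitter $j$ knows only the matrix $\hat H^{(j)}$ with rows $(\hat h_i^{(j)})^*$.

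As in the error decomposition of [1, §II-B], the phase of each estimate is normalized so that $u_i^*\hat h_i^{(j)}\ge0$. This convention has no effect when the power rule below ignores codeword phases.

**Rates.** A precoder is a $2\times2$ matrix $T=[t_1\ t_2]$, whose row $j$ is applied by transmitter $j$. It is *feasible* if both rows have norm at most 1. Put
$$
S_i=\tfrac P2|h_i^*t_i|^2,\qquad I_i=\tfrac P2|h_i^*t_{\bar i}|^2,\qquad r_i(T)=\ln\Big(1+\frac{S_i}{1+I_i}\Big).
$$
The expected sum rate is $R(T)=\mathbb E[r_1(T)+r_2(T)]$.

**Precoders.** A power rule is a pair of $[0,1]$-valued functions $\Lambda_1,\Lambda_2$ of the estimate. A quantizer is a measurable map $Q$ on $[0,1]$ with $0\le Q(x)\le x$. Both may depend on $P$. Let
$$
X_i=\Lambda_i(\hat H^{(1)}),\qquad Y_i=\Lambda_i(\hat H^{(2)}),\qquad b_i=\hat H^{(1)}_{\bar i2}\big/\hat H^{(1)}_{\bar i1}.
$$
The centralized ZF precoder and the decentralized HAP precoder are
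$$
T^{\rm ZF}=\begin{pmatrix}b_1X_1&b_2X_2\\-X_1&-X_2\end{pmatrix},\qquad
T^{Q}=\begin{pmatrix}b_1Q(X_1)&b_2Q(X_2)\\-Q(Y_1)&-Q(Y_2)\end{pmatrix}.
$$
The rate loss is $\Delta=R(T^{\rm ZF})-R(T^Q)$.

**Assumptions on the power rule.** With constants $M,f$ independent of $P$:

1. The ZF precoder is feasible for every estimate.
2. Each $\Lambda_i$ is $M$-Lipschitz in the Frobenius norm. (The source assumes more: $C^1$ with bounded Jacobian.)
3. Each $X_i$ has a density bounded by $f$.

Row $j$ of $T^Q$ depends only on $\hat H^{(j)}$. Its entries are no larger in modulus than those in row $j$ of the ZF precoder built from $\hat H^{(j)}$. So $T^Q$ is decentralized and feasible.

**Theorem A.** *Let $Q(x)=q\lfloor x/q\rfloor$ with $q=P^{-\alpha/4}$, the quantizer of [1, Lemma 1]. For every $P>1$,*
$$
|\Delta|\le 8f(1+4M)\,P^{-\alpha/4}\ln(1+P).
$$
*In particular $\Delta\to0$, so HAP has the same degrees of freedom and the same rate offset as centralized ZF.*

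## 3. Proof of Theorem A

**Step 1: two bounds on the rate.** This step holds for any quantizer.

The norms $\|h_i\|$ are independent of the directions and codebooks, which determine the precoders. Let $\rho(T)$ be $r_1(T)+r_2(T)$ averaged over the two norms only, so that $R(T)=\mathbb E\rho(T)$. A feasible $T$ has $\|t_1\|^2+\|t_2\|^2\le2$. Dropping the interference and applying Jensen's inequality with $\mathbb E\|h_i\|^2=2$ gives
$$
0\le\rho(T)\le\sum_i\ln(1+P\|t_i\|^2)\le L:=2\ln(1+P).\tag{1}
$$

Put
$$
a_i=\frac{Q(X_i)}{X_i},\qquad \ell_i=2\ln\frac1{a_i},\qquad \Omega=\{Q(X_i)=Q(Y_i)>0\text{ for }i=1,2\}.
$$
On $\Omega$ we have $T^Q=T^{\rm ZF}\operatorname{diag}(a_1,a_2)$ with $0<a_i\le1$. This scaling multiplies $S_i/(1+I_i)$ by a factor between $a_i^2$ and $a_{\bar i}^{-2}$. It therefore changes $r_i$ by an amount between $-\ell_i$ and $\ell_{\bar i}$. Hence
$$
|\rho(T^{\rm ZF})-\rho(T^Q)|\le\ell_1+\ell_2\quad\text{on }\Omega.\tag{2}
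$$

**Step 2: the mismatch is small and independent of $X_i$.** Let $D=M\|\hat H^{(1)}-\hat H^{(2)}\|_F$, so that $|X_i-Y_i|\le D$.

For a uniform unit vector $c\in\mathbb C^2$, the variable $|u_i^*c|^2$ is uniform on $[0,1]$. So $Z_i^{(j)}=1-|u_i^*\hat h_i^{(j)}|^2$ is the minimum of $N_j$ independent uniform variables, as in [5, 6]. Its mean is $1/(N_j+1)\le P^{-\alpha}=q^4$. Also
$$
\|\hat h_i^{(j)}-u_i\|^2=2-2\sqrt{1-Z_i^{(j)}}\le2Z_i^{(j)}.
$$
Each $\hat H^{(j)}$ is thus within root-mean-square distance $2q^2$ of the matrix with rows $u_i^*$. By the triangle inequality,
$$
\mathbb ED\le4Mq^2.\tag{3}
$$

For $i=1,2$, apply a unitary matrix $U_i$ to the channel and both codebooks of user $i$. This preserves the joint law, leaves $D$ unchanged, and sends $\hat h_i^{(1)}$ to $U_i\hat h_i^{(1)}$. Averaging over independent Haar-distributed $U_1,U_2$ shows that, given $D$, the vectors $\hat h_1^{(1)},\hat h_2^{(1)}$ are independent and uniform. So $D$ is independent of $\hat H^{(1)}$, and hence of $X_i$.

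**Step 3: one integral.** Let $n=\lfloor1/q\rfloor$. For $d\ge0$ define
$$
B_d=[0,q)\cup\bigcup_{k=1}^n[kq-d,\,kq+d],\qquad
\varphi_d(x)=\begin{cases}L,&x\in B_d,\\ 2\ln\big(x/Q(x)\big),&x\notin B_d.\end{cases}
$$
If $X_i\notin B_D$, then $X_i\ge q$ and no threshold separates $X_i$ from $Y_i$. So either some $X_i$ lies in $B_D$ and we use (1), or $\Omega$ holds and we use (2). In both cases
$$
|\rho(T^{\rm ZF})-\rho(T^Q)|\le\varphi_D(X_1)+\varphi_D(X_2).
$$

The set $B_d$ has length at most $q+2d/q$. On $[kq,(k+1)q)$ with $k\ge1$ we have $x/Q(x)\le(k+1)/k$. Therefore
$$
\int_0^1\varphi_d\le L\Big(q+\frac{2d}q\Big)+2q\sum_{k=1}^n\ln\frac{k+1}k\le 2L\Big(q+\frac dq\Big),
$$
because the sum telescopes to $\ln(n+1)\le L/2$.

Given $D$, each $X_i$ still has density at most $f$. Using (3),
$$
|\Delta|\le2f\,\mathbb E\int_0^1\varphi_D\le4fL\Big(q+\frac{\mathbb ED}q\Big)\le4f(1+4M)\,qL.\qquad\blacksquare
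$$

**Remark.** Vanishing loss does not require the four codebooks to be independent of one another. Put $z=2P^{-\alpha}\ln P$. Then $\Pr(Z_i^{(j)}>z)\le e^{-N_jz}\le1/P$, so $D\le d:=4M\sqrt z$ except with probability at most $4/P$. Step 3 with this constant $d$ gives
$$
|\Delta|\le2f\int_0^1\varphi_d+\frac{4L}P=O\big(P^{-\alpha/4}\ln^{3/2}P\big).
$$

## 4. Arbitrary quantizers

For any quantizer, Step 1 immediately gives
$$
\Delta\le\mathbb E[(\ell_1+\ell_2)\mathbf 1_\Omega]+\mathbb E[\rho(T^{\rm ZF})\mathbf 1_{\Omega^c}],\qquad \rho(T^{\rm ZF})\le L.
$$
This yields Theorem 1 of [1], which writes $\ell_i=\ln\Gamma_i$ and merges the two users' terms by symmetry.

Theorem 2 of [1] asserts $\limsup\Delta\le0$ whenever the following hold as $P\to\infty$:

- **(P0)** $\mathbb E[\,|\ln Q(X_i)|\mid Q(X_i)>0\,]$ stays bounded.
- **(P1)** $Q(X_i)-X_i\to0$ and $Q(Y_i)-X_i\to0$ almost surely.
- **(P2)** $\Pr(\Omega^c)=o(1/\ln P)$.

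Its proof applies dominated convergence to $\ln Q(X_i)$ on $\Omega$. However, (P0) bounds only a mean and does not supply a dominating function. The quantity that needs to be controlled is
$$
K=\sum_i\mathbb E\min(\ell_i,\ln P),
$$
where $\ell_i=\infty$ if $Q(X_i)=0$.

**Theorem B.** *Assume (P1) and (P2).*

*(a) If $K\to0$, then $\Delta\to0$. The condition $K\to0$ holds whenever the variables $\mathbf 1_\Omega\ln Q(X_i)$ are uniformly integrable, and in particular whenever they have an integrable dominating function.*

*(b) If $\alpha_1=1$, then $\Delta=K+o(1)$. In this case $\limsup\Delta\le0$ holds if and only if $K\to0$.*

*Proof.* (a) For $P\ge2$ we have $L\le4\ln P$, so (1) and (2) give
$$
|\Delta|\le4K+L\Pr(\Omega^c).
$$
This proves the first claim.

By (P1) and $\Pr(X_i<t)\le ft$, we have $\ell_i\to0$ in probability. On $\Omega$ we also have $0\le\ell_i\le2|\ln Q(X_i)|$. Uniform integrability therefore gives $\mathbb E[\ell_i\mathbf 1_\Omega]\to0$. Together with (P2), this gives $K\to0$.

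(b) The precoder $T'=T^{\rm ZF}\operatorname{diag}(a_1,a_2)$ is feasible and equals $T^Q$ on $\Omega$. By (1) and (P2), $R(T')-R(T^Q)\to0$. It remains to show that $\mathbb E\xi_i\to0$, where
$$
\xi_i=r_i(T^{\rm ZF})-r_i(T')-\min(\ell_i,\ln P).
$$
The scaling argument of Step 1 gives $|\xi_i|\le2(\ell_1+\ell_2)$, so $\xi_i\to0$ in probability. It thus suffices to bound $\mathbb E\xi_i^2$ uniformly in $P$.

Let $S_i,I_i$ refer to $T^{\rm ZF}$, and put
$$
V_i=\ln2+|\ln(S_i/P)|+\ln(1+I_i).
$$
Write $\ln^+x=\ln\max(x,1)$. For $x\ge0$ and $y>0$ we have $|\ln(1+xy)-\ln^+x|\le\ln2+|\ln y|$. Hence
$$
|r_i(T^{\rm ZF})-\ln P|\le V_i,\qquad |r_i(T')-\ln^+(a_i^2P)|\le V_i.
$$
Since $\ln P-\ln^+(a_i^2P)=\min(\ell_i,\ln P)$, we get $|\xi_i|\le2V_i$. Both random terms of $V_i$ have bounded second moments:

- The direction of $t_i$ depends only on the other user's feedback, so it is independent of $h_i$. Thus $S_i/P=\|t_i\|^2G_i/2$ with $G_i$ standard exponential. Moreover $X_i\le\|t_i\|\le\sqrt2$ and $\mathbb E\ln^2X_i\le f\int_0^1\ln^2x\,dx=2f$.
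- Since $t_{\bar i}\perp\hat h_i^{(1)}$, we have $I_i\le P\|h_i\|^2Z_i^{(1)}$. So $\mathbb E\ln^2(1+I_i)\le\mathbb EI_i\le2P/(N_1+1)\le2$. $\blacksquare$

### The uniform quantizer satisfies (P0)–(P2)

This is Lemma 1 of [1]. Theorem A did not need it, but the counterexample does. Write $Q_u$ for the quantizer of Theorem A.

For (P0), note that $Q_u(x)\ge x/2$ when $x\ge q$. For large $P$, the conditional mean is therefore at most $f(1-fq)^{-1}\int_0^1\ln(2/x)\,dx$.

For (P1), both differences are at most $q+D$ in absolute value. Index the codebooks by their size $N$, as in [1]. For $0<\varepsilon<1$, the probabilities $\Pr(Z>\varepsilon)=(1-\varepsilon)^N$ are summable in $N$. By Borel–Cantelli, $D\to0$ almost surely.

For (P2), Steps 2 and 3 give $\Pr(\Omega^c)\le\sum_i\Pr(X_i\in B_D)\le2f(1+8M)q$.

### Properties (P0)–(P2) alone do not suffice

**Proposition C.** *Let $\alpha_1=1$ and $0<\alpha_2\le1$. There are a smooth power rule satisfying assumptions 1–3 and a quantizer satisfying (P0)–(P2) for which $\liminf\Delta\ge4$.*

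*Proof.* Take $\Lambda_i(\hat H)=|\hat H_{\bar i1}|^2/2$. Its gradient is bounded on the convex set of matrices with entries of modulus at most 1. Each $X_i$ is uniform on $[0,\frac12]$. Each ZF column has norm $|\hat H_{\bar i1}|/2\le\frac12$, so the precoder is feasible.

Let $\tau$ be the least multiple of $q=P^{-\alpha/4}$ that is at least $1/\ln P$. Then $\tau\ln P\to1$. For large $P$ define
$$
Q(x)=\begin{cases}0,&x<1/P,\\ 1/P,&1/P\le x<\tau,\\ Q_u(x),&x\ge\tau.\end{cases}
$$

This quantizer inherits all three properties from $Q_u$:

- (P0) holds because the middle interval contributes at most $2\tau\ln P=O(1)$ to the unconditioned mean, and $\Pr(Q(X_i)>0)\to1$.
- (P1) holds because $|Q-Q_u|\le\tau\to0$.
- (P2) holds because $Q$ is constant and positive on every cell where $Q_u$ is positive, so $\Omega$ can only grow.

If $q\le X_i<\tau$, then $\ell_i=2\ln(PX_i)\ge\ln P$. Hence $K\ge4(\tau-q)\ln P\to4$, and Theorem B(b) completes the proof. $\blacksquare$
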